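\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lbf}{{\boldsymbol{\lambda}}}
\newcommand{\Eout}{E_{\textup{out}}}
\numberwithin{equation}{section}

\title[A short proof of channels of energy in even dimensions]{A short proof of the channels of energy estimates for the radial linearised critical wave equation in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collot, Duyckaerts, Kenig and Merle proved that, for the six dimensional radial critical wave equation linearised around the ground state or a multisoliton, the energy radiated outside the light cone controls the data, up to the soliton directions and a logarithmic loss. We give a short proof, based on two facts. The free energy radiated by the degenerate component of the data is, up to a constant factor, its mean square distance to its own dilates. A non-radiative wave is a polynomial in time, as one sees by integrating along characteristics. The argument covers at once all even dimensions $N\geq 6$ and any number of solitons. It also reduces the loss to the square root of the logarithm, which is optimal.
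\end{abstract}

\maketitle

\section{Introduction and results}

This note concerns the radial solutions of
\begin{equation}\label{LW}
\left\{
\begin{aligned}
&\pa_t^2u-\Delta u+Vu=0,\\
&(u,\pa_tu)_{\restriction t=0}=(u_0,u_1)\in\HH=\dot H^1\times L^2(\RR^N),
\end{aligned}\right.
\end{equation}
where
$$
V=-\frac{N+2}{N-2}W^{\frac4{N-2}},\qquad W(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}.
$$
Equation \eqref{LW} is obtained by linearising $\pa_t^2u-\Delta u=|u|^{\frac4{N-2}}u$ at its ground state $W$. A channels of energy estimate bounds the data in terms of the outer radiated energy
$$
\Eout=\Eout^++\Eout^-,\qquad \Eout^\pm=\lim_{t\to\pm\infty}\int_{|x|>|t|}|\nabla_{t,x}u(t,x)|^2dx .
$$
For free waves in odd dimensions, $\Eout$ controls the whole energy \cite{DKM11,DKM12}. In even dimensions, C\^ote, Kenig and Schlag \cite{CKS} showed that it controls only one component of the data. We call this component $f$, and the other, degenerate one $g$:
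\begin{equation}\label{def:fg}
(f,g)=(u_1,\pa_ru_0)\quad\text{if }N\equiv2\bmod4,\qquad (f,g)=(\pa_ru_0,u_1)\quad\text{if }N\equiv0\bmod4 .
\end{equation}

For Equation \eqref{LW} there is a further obstruction. The function $\Lambda W=x\cdot\nabla W+\frac{N-2}2W$ satisfies $(-\Delta+V)\Lambda W=0$, and for $N\geq5$ the solutions $(a+bt)\Lambda W$ have $\Eout=0$. We let $\Pi^\perp_{\dot H^1}$ and $\Pi^\perp_{L^2}$ be the orthogonal projections onto $\{\Lambda W\}^\perp$ in $\dot H^1$ and in $L^2$. In odd dimensions, $\Eout$ controls the energy of the projected data \cite{DKM20}. For $N=6$, Collot, Duyckaerts, Kenig and Merle \cite[Theorem 1.1]{CDKM} proved
\begin{equation}\label{CDKM}
\big\|\Pi^\perp_{L^2}u_1\big\|_{L^2}+\big\|\nabla\Pi^\perp_{\dot H^1}u_0\big\|_{Z_{-3}}\leq C\sqrt{\Eout},\qquad
\|h\|_{Z_{-3}}=\sup_{R>0}\frac{\|h\|_{L^2(R<|x|<2R)}}{\langle\log R\rangle}.
\end{equation}
They also obtained a version around a multisoliton, which is used in their proof of soliton resolution \cite{CDKM6d}, and an analogue of \eqref{CDKM} for $N=8$. Contreras Hip \cite{CH} extended these results to all even $N\geq8$.

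We give a new proof of these estimates, in a slightly stronger norm. Let
$$
\ell(R)=\langle\log R\rangle^{\frac12},\qquad \|h\|_Y=\sup_{R>0}\frac{\|h\|_{L^2(R<|x|<2R)}}{\ell(R)},\qquad \|(u_0,u_1)\|_X=\|f\|_{L^2}+\|g\|_Y .
$$

\begin{theorem}[One soliton]\label{th:one}
Let $N\geq6$ be even. There is $C>0$ such that every radial solution of \eqref{LW} satisfies
$$
\big\|\big(\Pi^\perp_{\dot H^1}u_0,\Pi^\perp_{L^2}u_1\big)\big\|_X\leq C\sqrt{\Eout}.
$$
\end{theorem}

\begin{remark}
Since $\ell\geq1$, we have $\|h\|_{Z_{-3}}\leq\|h\|_Y$ when $N=6$, so Theorem \ref{th:one} contains \eqref{CDKM}. In the same way it contains the eight dimensional estimate \cite[Theorem 6.1]{CDKM}. The exponent $\frac12$ in $\ell$ cannot be lowered, see Appendix \ref{ap:optimal}.
\end{remark}

To state the result for a multisoliton, we introduce the rescalings
$$
h_{(\lambda)}=\lambda^{1-\frac N2}h(\cdot/\lambda),\qquad h_{[\lambda]}=\lambda^{-\frac N2}h(\cdot/\lambda),\qquad V_\lambda=\lambda^{-2}V(\cdot/\lambda).
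$$
Given $\lbf=(\lambda_1,\dots,\lambda_J)$ with $\lambda_1>\dots>\lambda_J>0$, we consider
\begin{equation}\label{MW}
\pa_t^2u-\Delta u+V_\lbf u=0,\qquad (u,\pa_tu)_{\restriction t=0}=(u_0,u_1)\in\HH,\qquad V_\lbf=\sum_{j=1}^JV_{\lambda_j}.
\end{equation}
Let $\gamma(\lbf)=\max_{j<J}\lambda_{j+1}/\lambda_j$, with $\gamma(\lbf)=0$ if $J=1$. The norms $Y_\lbf$ and $X_\lbf$ are defined like $Y$ and $X$, with the weight $\min_j\ell(R/\lambda_j)$ in place of $\ell(R)$. We denote by $\Pi^\perp_{\dot H^1,\lbf}$ the orthogonal projection in $\dot H^1$ onto $\{(\Lambda W)_{(\lambda_j)}\}_{j}^\perp$, and by $\Pi^\perp_{L^2,\lbf}$ the one in $L^2$ onto $\{(\Lambda W)_{[\lambda_j]}\}_{j}^\perp$.

\begin{theorem}[Several solitons]\label{th:multi}
Let $N\geq6$ be even and $J\geq1$. There are $\gamma^*,C>0$ such that, if $\gamma(\lbf)\leq\gamma^*$, every radial solution of \eqref{MW} satisfies
$$
\big\|\big(\Pi^\perp_{\dot H^1,\lbf}u_0,\Pi^\perp_{L^2,\lbf}u_1\big)\big\|_{X_\lbf}\leq C\Big(\sqrt{\Eout}+\gamma(\lbf)\|(u_0,u_1)\|_\HH\Big).
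$$
\end{theorem}

For $N=6$ this contains \cite[Theorem 1.4]{CDKM}, where the weight is $\min_j\ell(R/\lambda_j)^2$.

\medskip

The proof of \eqref{CDKM} in \cite{CDKM} starts with an estimate for odd in time solutions outside all the cones $\{|x|>R+|t|\}$. It is uniform in $R$, and holds modulo a space involving a singular zero of $-\Delta+V$. From the resulting bound on $\pa_tu$ at all times, $u_0$ is recovered by solving an elliptic equation built on dyadic annuli, and then $\nabla u_0$ by a localised energy identity. The multisoliton requires two further inductions. The proof in \cite{CH} follows the same route, with a number of generalised eigenfunctions that grows with $N$.

Here we use only the cone $\{|x|>|t|\}$, and a single compactness argument treats both components of the data and all the solitons. It has two ingredients.
\begin{itemize}
\item For free waves, $\Eout$ controls $\|g-g_{[2]}\|_{L^2}$. Hence $g$ is controlled everywhere, with the loss $\ell$, as soon as it is controlled on one annulus (Proposition \ref{pr:free}).
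\item Each time derivative of a non-radiative wave gains a factor $1/r$, and a non-radiative wave that decays fast enough is zero. Such a wave is thus a polynomial in $t$, which a Wronskian identifies (Proposition \ref{pr:rigidity}).
\end{itemize}
The only result we quote is the formula of \cite{CKS} for free waves, and Appendix \ref{ap:CKS} recalls its proof. We need neither Strichartz estimates nor the exterior bounds for $R>0$ of \cite{DKMM,LSW}.

\begin{remark}
Several ideas are borrowed. The scheme by contradiction, compactness and rigidity comes from \cite{DKM20}; see also \cite[Section 3]{DKM23} for multisolitons. The dyadic splitting in Lemma \ref{lem:pointwise} and the treatment of the approximate kernel in Subsection \ref{sub:proofs} adapt \cite[Lemmas 5.3 and 5.4]{CDKM}. The counter-example in \cite[Appendix A]{CDKM} bounds $\Eout$ from above by differences between consecutive scales, and Proposition \ref{pr:free} is a converse to this. Integration along characteristics is classical, see for instance \cite{Shen}. A gain of regularity for non-radiative solutions, obtained by other means, plays a central role in \cite{CDKMclass}.
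\end{remark}

Section \ref{sec:free} fixes the notation and proves the estimate for free waves. Section \ref{sec:rigidity} classifies non-radiative waves, and Section \ref{sec:channels} proves both theorems. The two appendices contain the formula of \cite{CKS} and the optimality of the weight.

\section{Notation and estimates for free waves}\label{sec:free}

From now on $N\geq6$ is even, and all functions are real and radial. We write $r=|x|$ and identify $dx$ with $r^{N-1}dr$. Implicit constants may depend on $N$ and $J$, but never on $\lbf$. We set
$$
\CC=\{(t,r):\ r>|t|\},\qquad \|F\|_{L^1L^2(\CC)}=\int_\RR\|F(t)\|_{L^2(r>|t|)}\,dt .
$$
Since $\ell(sr)\lesssim\ell(s)\ell(r)$, we have for each $\alpha>0$
\begin{equation}\label{bd:slow}
\int_r^\infty\rho^{-1-\alpha}\ell(\rho)\,d\rho\lesssim_\alpha r^{-\alpha}\ell(r),\qquad \sum_{k\in\ZZ,\ 2^k\leq4r}2^{\alpha k}\ell(2^k)\lesssim_\alpha r^\alpha\ell(r).
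\end{equation}
Since $|V|\lesssim\langle r\rangle^{-4}$, a change of variables gives, for $\mu>0$ and $\sigma=\pm1$,
\begin{equation}\label{bd:V}
\big\|V_\mu\,r^{1-\frac N2+\sigma}\big\|_{L^1L^2(\CC)}=\mu^\sigma\int_\RR\Big(\int_{|t|}^\infty V^2r^{1+2\sigma}dr\Big)^{\frac12}dt\lesssim\mu^\sigma .
\end{equation}
By Hardy's inequality, multiplication by $V_\lbf$ maps $\dot H^1$ to $L^2$. Hence \eqref{MW} is globally well-posed in $\HH$. It has finite speed of propagation, and data in $C_c^\infty$ give smooth solutions.

\begin{lemma}[Energy outside the cone]\label{lem:energy}
Let $U=0$ or $U=V_\lbf$, and let $u$ solve $\pa_t^2u-\Delta u+Uu=F$ with data $(u_0,u_1)\in\HH$ and $\|F\|_{L^1L^2(\CC)}<\infty$. Then $e(t)=\|\nabla_{t,x}u(t)\|_{L^2(r>|t|)}$ has limits as $t\to\pm\infty$, and
$$
\sup_{t\in\RR}e(t)\lesssim\|(u_0,u_1)\|_\HH+\|F\|_{L^1L^2(\CC)}.
$$
\end{lemma}

\begin{proof}
By symmetry we take $t\geq0$. The energy flux through $\{r=t\}$ has a sign, so
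$$
e(t)-\int_0^t\|(F-Uu)(s)\|_{L^2(r>s)}\,ds
$$
is nonincreasing. Hardy's inequality on $\{r>s\}$ gives $\|Uu(s)\|_{L^2(r>s)}\leq\kappa(s)e(s)$, where
$$
\kappa(s)=\sup_{r>s}r|V_\lbf(r)|\lesssim\sum_j\lambda_j^{-1}\langle s/\lambda_j\rangle^{-3}.
$$
As $\int_0^\infty\kappa\lesssim1$, Gr\"onwall's lemma yields the bound. Then $\|F-Uu\|_{L^1L^2(\CC)}<\infty$, and the limit exists by monotonicity.
\end{proof}

We write $\Eout[u]$ when the function needs to be specified. The map $u\mapsto\sqrt{\Eout[u]}$ is a seminorm, and on solutions of \eqref{MW} it is continuous with respect to the data in $\HH$.

Let $\hat{\ }$ denote the unitary Fourier transform on $\RR^N$. For $\xi>0$ we define the real functions $\varphi_0(\xi)=\xi^{\frac{N+1}2}\hat u_0(\xi)$ and $\varphi_1(\xi)=\xi^{\frac{N-1}2}\hat u_1(\xi)$, and we set
$$
H(\varphi)=\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{\varphi(\xi)\varphi(\eta)}{\xi+\eta}\,d\xi\,d\eta=\frac1\pi\int_0^\infty\Big(\int_0^\infty e^{-s\xi}\varphi(\xi)\,d\xi\Big)^2ds\geq0 .
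$$
Summed over the two time directions, \cite[Theorem 1]{CKS} states that the free wave $u_F$ with radial data $(u_0,u_1)\in\HH$ satisfies
\begin{equation}\label{id:CKS}
\Eout[u_F]=\int_0^\infty(\varphi_0^2+\varphi_1^2)\,d\xi+(-1)^{\frac N2}\big(H(\varphi_0)-H(\varphi_1)\big).
\end{equation}

\begin{proposition}[Channels up to one annulus per scale]\label{pr:free}
Let $u$ solve $\pa_t^2u-\Delta u=F$ with data $(u_0,u_1)\in\HH$ and $\|F\|_{L^1L^2(\CC)}<\infty$. Then for every $\lbf$,
$$
\|(u_0,u_1)\|_{X_\lbf}\lesssim\sqrt{\Eout[u]}+\|F\|_{L^1L^2(\CC)}+\max_j\|g\|_{L^2(\lambda_j<r<2\lambda_j)}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:energy} applied to $u-u_F$, we may assume that $F=0$ and $u=u_F$.

\medskip
\noindent\textbf{Step 1.} \emph{The radiated energy measures the lack of scale invariance.} The maps $\pa_ru_0\mapsto\varphi_0$ and $u_1\mapsto\varphi_1$ are isometries into $L^2((0,\infty),d\xi)$. If one of them sends $h$ to $\varphi$, then it sends $h_{[\lambda]}$ to $\sqrt\lambda\,\varphi(\lambda\,\cdot)$. The substitution $\eta=\lambda\xi$ therefore gives
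$$
H(\varphi)=\int_0^\infty\langle h,h_{[\lambda]}\rangle_{L^2}\,d\omega(\lambda),\qquad d\omega(\lambda)=\frac{d\lambda}{\pi\sqrt\lambda\,(1+\lambda)},
$$
and $\omega$ is a probability measure. Let $\varphi_f$ be the image of $f$. By \eqref{def:fg}, the term $H$ in \eqref{id:CKS} has the sign $+$ for $f$ and the sign $-$ for $g$. Since $\|g_{[\lambda]}\|_{L^2}=\|g\|_{L^2}$, we get
\begin{equation}\label{id:dilates}
\Eout[u_F]=\|f\|_{L^2}^2+H(\varphi_f)+\frac12\int_0^\infty\|g-g_{[\lambda]}\|_{L^2}^2\,d\omega(\lambda).
\end{equation}
Next, $\|g-g_{[2]}\|_{L^2}\leq\|g-g_{[\lambda]}\|_{L^2}+\|g-g_{[2/\lambda]}\|_{L^2}$. We square this, integrate over $1<\lambda<2$, and use $H\geq0$ to obtain
\begin{equation}\label{bd:free}
\|f\|_{L^2}+\|g-g_{[2]}\|_{L^2}\lesssim\sqrt{\Eout[u_F]}.
\end{equation}

\noindent\textbf{Step 2.} \emph{From one annulus to the next.} Let $m(R)=\|g\|_{L^2(R<r<2R)}=\|g_{[2]}\|_{L^2(2R<r<4R)}$. Then
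$$
|m(2R)-m(R)|\leq\|g-g_{[2]}\|_{L^2(2R<r<4R)}.
$$
Summing over $|k|$ disjoint annuli and using Cauchy--Schwarz, we get for $k\in\ZZ$
$$
m(2^k\lambda_j)\leq m(\lambda_j)+|k|^{\frac12}\|g-g_{[2]}\|_{L^2}.
$$
If $2^k\lambda_j\leq R<2^{k+1}\lambda_j$, then $m(R)\leq m(2^k\lambda_j)+m(2^{k+1}\lambda_j)$. Hence for all $R$ and $j$,
$$
m(R)\lesssim\ell(R/\lambda_j)\big(m(\lambda_j)+\|g-g_{[2]}\|_{L^2}\big).
$$
We choose the $j$ that minimises $\ell(R/\lambda_j)$ and conclude by \eqref{bd:free}.
\end{proof}

\section{Non-radiative waves around the ground state}\label{sec:rigidity}

If $u$ solves \eqref{MW}, then $\psi=r^{\frac{N-1}2}u$ solves
\begin{equation}\label{eq:psi}
(\pa_r^2-\pa_t^2)\psi=q_\lbf\psi,\qquad q_\lbf=\frac{(N-1)(N-3)}{4r^2}+V_\lbf,\qquad |q_\lbf|\leq\frac A{r^2},
\end{equation}
where $A$ depends only on $N$ and $J$. We write $q$ instead of $q_\lbf$ when $V_\lbf=V$.

\subsection{Integration along characteristics}

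\begin{lemma}[Pointwise bound]\label{lem:pointwise}
For every $\lbf$ and every solution of \eqref{MW},
$$
|\psi(t,r)|\lesssim r^{\frac12}\ell(r)\big(\|\pa_ru_0\|_Y+\|u_1\|_Y\big)\qquad\text{on }\CC .
$$
\end{lemma}

\begin{proof}
Assume $\|\pa_ru_0\|_Y+\|u_1\|_Y=1$. By Cauchy--Schwarz on dyadic intervals,
$$
|u_0(r)|\leq\int_r^\infty|\pa_\rho u_0|\,d\rho\lesssim\sum_{k\geq0}(2^kr)^{1-\frac N2}\ell(2^kr)\lesssim r^{1-\frac N2}\ell(r).
$$
Take $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\ZZ}\chi(r/2^k)=1$. Let $u^k$ solve \eqref{MW} with data $\chi(r/2^k)(u_0,u_1)$. These data have norm $\lesssim\ell(2^k)$ in $\HH$.

Fix $(t,r)\in\CC$. By finite speed of propagation, $u(t,r)$ is the sum of the $u^k(t,r)$ over the finitely many $k$ such that $2^{k-1}\leq r+|t|$ and $r\leq|t|+2^{k+1}$. For such a $k$, the function $u^k(t,\cdot)$ vanishes at the right end of the interval $[r,|t|+2^{k+1}]$, whose length is at most $2^{k+1}$. By Cauchy--Schwarz and Lemma \ref{lem:energy},
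$$
r^{\frac{N-1}2}|u^k(t,r)|\leq\int_r^{|t|+2^{k+1}}|\pa_\rho u^k(t,\rho)|\,\rho^{\frac{N-1}2}d\rho\lesssim2^{\frac k2}\ell(2^k).
$$
All these $k$ satisfy $2^k\leq4r$, so the result follows from \eqref{bd:slow}.
\end{proof}

For a function $h$ on $\CC$, we introduce the integrals along the two outgoing light rays
$$
I^\pm[h](t,r)=\int_0^\infty h(t\pm s,r+s)\,ds .
$$
These rays stay in $\CC$. By \eqref{bd:slow} and \eqref{eq:psi}, for each integer $k\geq0$,
\begin{equation}\label{bd:I}
|h|\lesssim r^{\frac12-k}\ell(r)\quad\Longrightarrow\quad\big|I^\pm[q_\lbf h]\big|\lesssim_k r^{-\frac12-k}\ell(r).
\end{equation}

\begin{lemma}[Radiation fields]\label{lem:char}
Let $u$ solve \eqref{MW} with data in $C_c^\infty$. There are continuous functions $G^\pm$ on $(0,\infty)$ such that
\begin{equation}\label{id:char}
(\pa_r\mp\pa_t)\psi=G^\pm(r\mp t)-I^\pm[q_\lbf\psi]\quad\text{on }\CC,\qquad\int_0^\infty G^\pm(a)^2\,da\leq2\Eout^\pm .
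\end{equation}
\end{lemma}

\begin{proof}
We treat the upper sign. By \eqref{eq:psi}, the derivative of $(\pa_r-\pa_t)\psi$ along the ray $r-t=a>0$ is $q_\lbf\psi$. It is integrable at infinity by Lemma \ref{lem:pointwise}. Hence $(\pa_r-\pa_t)\psi$ has a limit $G^+(a)$ along the ray, and the identity holds. Taking $t=0$ in it shows that $G^+$ is continuous. Since $\psi/r\to0$ along the ray,
$$
G^+(a)=\lim_{t\to\infty}(t+a)^{\frac{N-1}2}(\pa_ru-\pa_tu)(t,t+a),
$$
and the inequality follows from Fatou's lemma.
\end{proof}

\subsection{Rigidity}

We now solve \eqref{id:char} when $G^\pm=0$. Let $Q=r^{\frac{N-1}2}\Lambda W$. From
$$
\Lambda W=\frac{N-2}2\Big(1-\frac{r^2}{N(N-2)}\Big)\Big(1+\frac{r^2}{N(N-2)}\Big)^{-\frac N2}
$$
and $(-\Delta+V)\Lambda W=0$, we have
\begin{equation}\label{bd:Q}
Q''=qQ,\qquad |Q|+r|Q'|\lesssim\min\big(r^{\frac{N-1}2},r^{\frac{3-N}2}\big),\qquad |Q|\gtrsim r^{\frac{3-N}2}\ \text{ for large }r.
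\end{equation}

\begin{proposition}[Rigidity]\label{pr:rigidity}
Let $\psi\in C^1(\CC)$ satisfy $|\psi|\lesssim r^{\frac12}\ell(r)$ and
\begin{equation}\label{eq:nonrad}
(\pa_r\mp\pa_t)\psi=-I^\pm[q\psi]\qquad\text{on }\CC,
\end{equation}
for both signs. Then $\psi=(a+bt)Q$ for some $a,b\in\RR$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Each time derivative gains a factor $1/r$.} We claim that for all $k\geq0$, the function $\psi_k=\pa_t^k\psi$ is $C^2$, solves \eqref{eq:nonrad}, and satisfies
\begin{equation}\label{bd:psik}
|\psi_k|+r|\nabla_{t,r}\psi_k|\lesssim_kr^{\frac12-k}\ell(r),\qquad\pa_r^2\psi_k=q\psi_k+\pa_t^2\psi_k .
\end{equation}
Suppose that $\psi_k$ is a $C^1$ solution of \eqref{eq:nonrad} with $|\psi_k|\lesssim r^{\frac12-k}\ell(r)$, as is the case for $k=0$. The bound on $\nabla_{t,r}\psi_k$ then follows from \eqref{eq:nonrad} and \eqref{bd:I}. As $|q'|\lesssim r^{-3}$, this bound lets us differentiate $I^\pm[q\psi_k]$ under the integral sign. Thus $\psi_k$ is $C^2$, and $\psi_{k+1}$ is a $C^1$ solution of \eqref{eq:nonrad} with the required bound. The equation in \eqref{bd:psik} follows from $(\pa_r+\pa_t)I^+[q\psi_k]=-q\psi_k$. The claim holds by induction.

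\medskip
\noindent\textbf{Step 2.} \emph{The function $\psi$ is a polynomial in $t$.} Choose $k$ with $k(k-1)>A$, and let $R>0$. By \eqref{bd:psik},
$$
M=\sup\big\{r^{k-1}|\psi_k(t,r)|:\ (t,r)\in\CC,\ r>R\big\}
$$
is finite. For $r>R$, the sum of the two equations \eqref{eq:nonrad} gives
$$
|\pa_r\psi_k(t,r)|\leq AM\int_r^\infty\rho^{-k-1}d\rho=\frac{AM}kr^{-k}.
$$
Integrating from $r$ to $\infty$ at fixed $t$, we find $M\leq\frac A{k(k-1)}M$, so that $M=0$. As $R$ is arbitrary, $\pa_t^k\psi=0$ on $\CC$.

\medskip
\noindent\textbf{Step 3.} \emph{The degree is at most one.} Assume $\psi\neq0$, and write $\psi=\sum_{i\leq d}p_i(r)\,t^i/i!$, where $p_i=\psi_i(0,\cdot)$ and $p_d\neq0$. By \eqref{bd:psik} and \eqref{bd:Q}, the Wronskians $w_i=p_i'Q-p_iQ'$ satisfy
\begin{equation}\label{id:wronskian}
w_i'=p_{i+2}\,Q,\qquad|w_i|\lesssim r^{-i}\ell(r)\min\big(r^{\frac{N-2}2},r^{-\frac{N-2}2}\big).
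\end{equation}
If $p_{i+2}=0$, then $w_i$ is constant and tends to $0$ at infinity. Then $p_i$ and $Q$ are solutions of $p''=qp$ with zero Wronskian, so $p_i$ is a multiple of $Q$.

In particular $p_d=cQ$ with $c\neq0$. Comparing \eqref{bd:psik} and \eqref{bd:Q} as $r\to\infty$ gives $d\leq\frac{N-2}2$. If we had $d\geq2$, then by \eqref{id:wronskian} the function $w_{d-2}$ would tend to $0$ both at $0$ and at $\infty$, while $w_{d-2}'=cQ^2$. This is impossible. Hence $p_2=p_3=0$, and $p_0$ and $p_1$ are multiples of $Q$.
\end{proof}

\section{Channels of energy around one or several solitons}\label{sec:channels}

\subsection{The compactness argument}

Both theorems are consequences of the following estimate.

\begin{proposition}\label{pr:main}
For each $J\geq1$ there are $\gamma^*,C>0$ such that, if $\gamma(\lbf)\leq\gamma^*$, every solution of \eqref{MW} satisfies
\begin{equation}\label{bd:main}
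\|(u_0,u_1)\|_{X_\lbf}\leq C\Big(\sqrt{\Eout}+\sum_{j=1}^J\big|\langle u_0,(\Lambda W)_{(\lambda_j)}\rangle_{\dot H^1}\big|+\sum_{j=1}^J\big|\langle u_1,(\Lambda W)_{[\lambda_j]}\rangle_{L^2}\big|\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Reduction to one scale.} Both sides of \eqref{bd:main} are continuous on $\HH$. If the statement is false, there are thus $\lbf_n$ with $\gamma(\lbf_n)\to0$, and corresponding solutions $u_n$ with data $(u_{0,n},u_{1,n})$ in $C_c^\infty$, such that $\|(u_{0,n},u_{1,n})\|_{X_{\lbf_n}}=1$ and the bracket in \eqref{bd:main} tends to $0$. We will show that for each $j$, after extraction,
\begin{equation}\label{goal}
\|V_{\lambda_{j,n}}u_n\|_{L^1L^2(\CC)}+\|g_n\|_{L^2(\lambda_{j,n}<r<2\lambda_{j,n})}\longrightarrow0 .
\end{equation}
Proposition \ref{pr:free} with $F=-V_{\lbf_n}u_n$ then gives $\|(u_{0,n},u_{1,n})\|_{X_{\lbf_n}}\to0$, which is a contradiction.

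Fix $j$. All the quantities above are invariant under the rescaling $u\mapsto\mu^{1-\frac N2}u(t/\mu,r/\mu)$, $\lbf\mapsto\mu\lbf$. We may therefore assume $\lambda_{j,n}=1$. The other scales then tend to $0$ or $\infty$, so $q_n=q_{\lbf_n}$ converges to $q$ pointwise. Moreover $\|\pa_ru_{0,n}\|_Y+\|u_{1,n}\|_Y\leq1$, and Lemma \ref{lem:pointwise} gives
\begin{equation}\label{bd:psin}
|\psi_n|\lesssim r^{\frac12}\ell(r)\qquad\text{on }\CC,\text{ uniformly in }n.
\end{equation}

\noindent\textbf{Step 2.} \emph{The limit is non-radiative.} Let $G_n^\pm$ be given by Lemma \ref{lem:char}. These functions tend to $0$ in $L^2((0,\infty),da)$. Set
\begin{equation}\label{def:tildepsi}
\tilde\psi_n(t,r)=\psi_n(t,r)-\frac12\int_0^{r-t}G_n^+(a)\,da-\frac12\int_0^{r+t}G_n^-(a)\,da .
\end{equation}
Then $\tilde\psi_n-\psi_n\to0$ locally uniformly on $\CC$. By \eqref{id:char}, \eqref{bd:I} and \eqref{bd:psin},
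\begin{equation}\label{eq:tildepsi}
(\pa_r\mp\pa_t)\tilde\psi_n=-I^\pm[q_n\psi_n]=O\big(r^{-\frac12}\ell(r)\big).
\end{equation}
By the Arzel\`a--Ascoli theorem and after extraction, $\tilde\psi_n$ and $\psi_n$ converge locally uniformly on $\CC$ to a function $\psi$ that obeys \eqref{bd:psin}. By dominated convergence, $I^\pm[q_n\psi_n]$ converges pointwise to $I^\pm[q\psi]$, which is continuous. Hence $\psi$ satisfies \eqref{eq:nonrad} in the sense of distributions, and so it is $C^1$. We also get that $\nabla_{t,r}\tilde\psi_n\to\nabla_{t,r}\psi$ pointwise. By Proposition \ref{pr:rigidity}, $\psi=(a+bt)Q$.

\medskip
\noindent\textbf{Step 3.} \emph{The limit is zero.} By \eqref{def:tildepsi},
\begin{equation}\label{cv:grad}
\nabla_{t,r}(\psi_n-\tilde\psi_n)(0,\cdot)\longrightarrow0\quad\text{in }L^2((0,\infty),dr).
\end{equation}
By \eqref{bd:Q}, the functions $Q^2$, $r^{-\frac12}\ell Q$ and $r^{\frac12}\ell VQ$ are integrable on $(0,\infty)$. Using $\Delta\Lambda W=V\Lambda W$, then \eqref{bd:psin}, \eqref{eq:tildepsi}, \eqref{cv:grad} and dominated convergence, we get
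\begin{align*}
\langle u_{0,n},\Lambda W\rangle_{\dot H^1}&=-\int_0^\infty\psi_n(0,r)\,VQ\,dr\longrightarrow-a\int_0^\infty VQ^2\,dr,\\
\langle u_{1,n},\Lambda W\rangle_{L^2}&=\int_0^\infty\pa_t\psi_n(0,r)\,Q\,dr\longrightarrow b\int_0^\infty Q^2\,dr .
\end{align*}
The left-hand sides tend to $0$ by Step 1, and $V<0$. Hence $a=b=0$.

\medskip
\noindent\textbf{Step 4.} \emph{Proof of \eqref{goal}.} We now know that $u_n\to0$ pointwise on $\CC$, and \eqref{bd:psin} gives $|u_n|\lesssim r^{1-\frac N2}(r+r^{-1})$. By \eqref{bd:V} and dominated convergence, $\|Vu_n\|_{L^1L^2(\CC)}\to0$. Finally, $\psi_n(0,\cdot)\to0$ in $L^2(1,2)$, and so does $\nabla_{t,r}\psi_n(0,\cdot)$ by \eqref{eq:tildepsi} and \eqref{cv:grad}. Thus $\pa_ru_{0,n}$ and $u_{1,n}$ both tend to $0$ in $L^2(1<r<2)$.
\end{proof}

\subsection{Proofs of the theorems}\label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{th:one}]
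The solution of \eqref{LW} with data $(\Pi^\perp_{\dot H^1}u_0,\Pi^\perp_{L^2}u_1)$ is $v=u-(a+bt)\Lambda W$ for some $a,b\in\RR$. For large $|t|$, the energy of $(a+bt)\Lambda W$ in $\{r>|t|\}$ is $O(|t|^{4-N})$. Hence $\Eout[v]=\Eout[u]$, and it remains to apply Proposition \ref{pr:main} to $v$ with $J=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:multi}]
Let $v$ be the solution of \eqref{MW} with data $(\Pi^\perp_{\dot H^1,\lbf}u_0,\Pi^\perp_{L^2,\lbf}u_1)$. Then $u-v$ has the same data as $\sum_jz_j$, where
$$
z_j=\Big(a_j+b_j\frac t{\lambda_j}\Big)(\Lambda W)_{(\lambda_j)}
$$
for suitable $a_j,b_j\in\RR$. As above, $\Eout[z_j]=0$. When $\gamma(\lbf)\to0$, the Gram matrices of the $(\Lambda W)_{(\lambda_j)}$ in $\dot H^1$ and of the $(\Lambda W)_{[\lambda_j]}$ in $L^2$ tend to positive multiples of the identity. So $|a_j|+|b_j|\lesssim\|(u_0,u_1)\|_\HH$ if $\gamma^*$ is small.

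Since $N\geq6$, we have on $\CC$
$$
\langle t\rangle|\Lambda W|\lesssim\langle r\rangle^{3-N}\leq r^{1-\frac N2}\min(r,r^{-1}).
$$
By scaling and \eqref{bd:V}, it follows that for $i\neq j$,
$$
\|V_{\lambda_i}z_j\|_{L^1L^2(\CC)}\lesssim\min\Big(\frac{\lambda_i}{\lambda_j},\frac{\lambda_j}{\lambda_i}\Big)(|a_j|+|b_j|)\lesssim\gamma(\lbf)\|(u_0,u_1)\|_\HH .
$$
The function $w=u-v-\sum_jz_j$ has zero data and solves $\pa_t^2w-\Delta w+V_\lbf w=-\sum_{i\neq j}V_{\lambda_i}z_j$. Lemma \ref{lem:energy} gives
$$
\sqrt{\Eout[v]}\leq\sqrt{\Eout[u]}+\sqrt{\Eout[w]}\leq\sqrt{\Eout[u]}+C\gamma(\lbf)\|(u_0,u_1)\|_\HH .
$$
We conclude by applying Proposition \ref{pr:main} to $v$.
\end{proof}

\appendix

\section{The radiated energy of free waves}\label{ap:CKS}

For completeness we recall the computation from \cite{CKS} that gives \eqref{id:CKS}. By density we may assume $\varphi_0,\varphi_1\in C_c^\infty((0,\infty))$. With $\nu=\frac{N-2}2$, Fourier inversion reads
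\begin{align*}
r^{\frac{N-1}2}\pa_tu_F&=\int_0^\infty\big(\varphi_1\cos t\xi-\varphi_0\sin t\xi\big)\sqrt{r\xi}\,J_\nu(r\xi)\,d\xi,\\
r^{\frac{N-1}2}\pa_ru_F&=-\int_0^\infty\big(\varphi_0\cos t\xi+\varphi_1\sin t\xi\big)\sqrt{r\xi}\,J_{\nu+1}(r\xi)\,d\xi .
\end{align*}
Let $\theta=(N-1)\frac\pi4$. As $z\to\infty$, the Bessel functions satisfy
$$
\sqrt{\tfrac{\pi z}2}\,\big(J_\nu(z),J_{\nu+1}(z)\big)=\big(\cos(z-\theta),\sin(z-\theta)\big)+O(z^{-1}).
$$
We expand the products of trigonometric functions. For $r>t\geq1$, the terms with phase $(r+t)\xi$ are $O(r^{-1})$, by an integration by parts. Hence
$$
r^{\frac{N-1}2}(\pa_tu_F,\pa_ru_F)=(1,-1)\,(G_0+G_1)(r-t)+O(r^{-1}),
$$
where, denoting by $\mathcal K$ and $\mathcal S$ the unitary cosine and sine transforms on $L^2(0,\infty)$,
$$
2G_0=\cos\theta\ \mathcal S\varphi_0-\sin\theta\ \mathcal K\varphi_0,\qquad 2G_1=\cos\theta\ \mathcal K\varphi_1+\sin\theta\ \mathcal S\varphi_1 .
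$$
Reversing time changes the sign of $\varphi_1$. Thus $\Eout^\pm=2\int_0^\infty(G_0\pm G_1)^2$, and $\Eout=4\int_0^\infty(G_0^2+G_1^2)$. Formula \eqref{id:CKS} now follows from $\sin2\theta=-(-1)^{\frac N2}$ and from
$$
\int_0^\infty\mathcal K\varphi\ \mathcal S\varphi\,ds=\lim_{\varepsilon\downarrow0}\frac1\pi\iint\varphi(\xi)\varphi(\eta)\int_0^\infty e^{-\varepsilon s}\sin\big(s(\xi+\eta)\big)\,ds\,d\xi\,d\eta=H(\varphi).
$$

\section{Optimality of the weight}\label{ap:optimal}

The following variant of the example in \cite[Appendix A]{CDKM} shows that Theorem \ref{th:one} fails for any weight that is $o(\ell(R))$ as $R\to\infty$. For $L\geq1$, take the data defined by
$$
f=0,\qquad g=r^{-\frac N2}\tau_L(\log r),\qquad\tau_L(y)=L^{-\frac12}\max(L-|y-L|,0).
$$
Since $\int(\tau_L')^2=2$, we have $\|g-g_{[\lambda]}\|_{L^2}^2\leq2(\log\lambda)^2$. So $\Eout[u_F]\lesssim1$ by \eqref{id:dilates}. Since $\tau_L(y)\leq|y|^{\frac12}$, we also have $\|g\|_Y\lesssim1$. By Lemma \ref{lem:pointwise} and \eqref{bd:V}, the solution $u$ of \eqref{LW} satisfies $\|Vu\|_{L^1L^2(\CC)}\lesssim1$. Lemma \ref{lem:energy} applied to $u-u_F$ then gives $\Eout[u]\lesssim1$.

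The scalar products of $g$ with $\Lambda W$ and $\pa_r\Lambda W$ are $O(\|g\|_Y)$, so the projections change $g$ by $O(1)$ in $L^2$. On the other hand, for $R=e^L$ we have $\|g\|_{L^2(R<r<2R)}\gtrsim L^{\frac12}\gtrsim\ell(R)$.

\end{document}
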